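\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,tikz}
\usetikzlibrary{decorations.fractals}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\e}{\varepsilon}
\newcommand{\per}{\mathbf p}
\newcommand{\Z}{\mathbb Z}
\DeclareMathOperator{\dist}{dist}

\title{A short proof of the tube formula for the Koch snowflake}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The tube formula of Lapidus and Pearse for the Koch snowflake is derived from one cut in a twelfth of the snowflake. The cut gives a scaling equation whose remainder is exactly homogeneous, so the two-term form of the formula follows before any area is evaluated. The Fourier coefficients are then read off from a single period. The proof also identifies the auxiliary function that the original formula leaves implicit, and it gives absolute convergence and the exact range of validity.
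\end{abstract}

\maketitle

\section{Introduction}

The theory of complex dimensions of Lapidus and van Frankenhuysen \cite{LvF} describes the oscillations of a fractal through the volume of its neighbourhoods. For a bounded open set $\Omega\subset\mathbb R^N$, put
\[
 d(z):=\dist(z,\partial\Omega),\qquad
 V(\e):=\bigl|\{z\in\Omega: d(z)<\e\}\bigr|,
\]
where $|\cdot|$ is Lebesgue measure. The boundary is \emph{Minkowski measurable} from the inside, with dimension $D$, if $\e^{D-N}V(\e)$ has a positive finite limit as $\e\to0^+$. When $N=1$, and under suitable hypotheses, $V$ can be expanded in powers $\e^{1-\omega}$, where $\omega$ runs through the \emph{complex dimensions}. Such an expansion is called a \emph{tube formula}.

Lapidus and Pearse \cite{LP} found a tube formula in the plane for the Koch snowflake domain, which we denote by $\Omega$ from now on. To construct it, start from a closed equilateral triangle of side $1$, and repeatedly attach an equilateral triangle to the middle third of every side of the current polygon. Then $\Omega$ is the interior of the union of all the triangles, and $\partial\Omega$ consists of three Koch curves. Put $D:=\log_34$ and $\per:=2\pi/\log3$.

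\begin{theorem}[Lapidus--Pearse]\label{thm:preview}
There are functions $G_1,G_2$ with $G_j(3\e)=G_j(\e)$ such that
\begin{equation}\label{eq:tube}
 V(\e)=G_1(\e)\,\e^{2-D}+G_2(\e)\,\e^2,\qquad 0<\e\le\tfrac13.
\end{equation}
On the same range,
\begin{equation}\label{eq:series}
 V(\e)=\sum_{n\in\Z}\varphi_n\,\e^{2-D-in\per}+\sum_{n\in\Z}\psi_n\,\e^{2-in\per},
\end{equation}
with the constants $\varphi_n,\psi_n$ given in Theorem~\ref{thm:main}.
\end{theorem}

\begin{corollary}
The possible complex dimensions of $\partial\Omega$ are the numbers $D+in\per$ and $in\per$, $n\in\Z$.
\end{corollary}

We prove the precise form of the theorem, \cite[Thm.~5.1]{LP}, with all its coefficients. Our statement differs from the printed one in two respects, and both changes are necessary. We specify the range $\e\le\frac13$, and we restore a factor $3^{m+1/2}$ that was dropped from two series (Remarks~\ref{rem:factor} and~\ref{rem:range}).

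The original proof counts four kinds of pieces at every stage of the construction, and then subtracts complete and partial `error blocks'. The partial blocks are described by a function $h$ that is not determined explicitly. The resulting series are rearranged by means of distributions and a theorem on products of trigonometric series. The proof below rests instead on the identities
\[
 V(\e)=\tfrac49V(3\e)+12R(\e),\qquad R(3\e)=9R(\e),
\]
where $R(\e)$ is the area of the $\e$-neighbourhood of a Cantor set inside a quadrant. They say that $V+4R$ and $R$ each scale exactly, and this is \eqref{eq:tube}.

\begin{remark}[Earlier work]
Scaling equations are a standard tool for tube volumes; see \cite{DKOU,KPW}. Fleckinger, Levitin and Vassiliev \cite{FLV} used one to obtain an expansion with two periodic terms for the heat content of the snowflake. Hoffer \cite{Ho} derived scaling equations for $V$ for a family of snowflakes that includes this one. He estimates the remainder, and his tube formula has an error term in place of the second series in \eqref{eq:series}.

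The closest precedent is due to Kombrink and Schmidt \cite[\S5]{KS}, and we describe it from memory. Treating several ranges of $\e$ separately, they obtain a formula of the shape \eqref{eq:tube}. Their periodic functions involve the area of the neighbourhood inside a fixed triangle, which corresponds to our $q$ in \S\ref{sec:period}. We claim no priority for the scaling equation or for singling out this area. Our contribution is the short derivation, and its continuation to the coefficient formulas of \cite{LP}, of which we know no other proof.
\end{remark}

In \S\ref{sec:dissect} we prove \eqref{eq:tube}. We evaluate $G_1$ and $G_2$ on one period in \S\ref{sec:period} and expand them in \S\ref{sec:fourier}. The full result is stated and discussed in \S\ref{sec:results}. Finally, \S\ref{sec:q}, which is not needed for the proof, shows that both series in \eqref{eq:series} have infinitely many nonzero terms.

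\section{Dissecting the snowflake}\label{sec:dissect}

We use the following elementary features of the construction. The vertices of all the triangles lie on $\partial\Omega$. A Koch curve is symmetric about the perpendicular bisector of its base, and it lies in the isosceles triangle over that base with base angles $\pi/6$. The first step of the construction produces a six-pointed star, and $\partial\Omega$ consists of twelve Koch curves on the sides of the star. Hence the six axes of the star are axes of symmetry of $\Omega$. They cut the plane into twelve closed sectors, each of which meets $\partial\Omega$ in one of the twelve curves.

Choose coordinates $(t,y)$ so that the initial triangle lies in $y\ge0$ and has the side $[-\frac23,\frac13]$ on the $t$-axis. We identify this axis with $\mathbb R$. Let $K\subset\{y\le0\}$ be the Koch curve on that side, and let $f$ be the dilation with ratio $\frac13$ about its endpoint $\frac13$. Then $A:=f(K)$ is the part of $K$ from $0$ to $\frac13$. The centre of $\Omega$ and its image are
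\[
 o=\bigl(-\tfrac16,\tfrac1{2\sqrt3}\bigr),\qquad
 f(o)=\bigl(\tfrac16,\tfrac1{6\sqrt3}\bigr).
\]

\subsection{Finding the scaling equation}
Let $S$ be the third of $\Omega$ bounded by $K$ and the segments from $o$ to the ends of $K$. Let $W$ be the twelfth of $\Omega$ bounded by $A$ and the segments from $o$ to the ends of $A$. The segment from $0$ to $f(o)$ cuts $W$ into $f(S)$ and the triangle $P$ with vertices $0$, $o$, $f(o)$; see Fig.~\ref{fig:cut}. For a region $X$, write $X_\e:=\{z\in X:d(z)<\e\}$.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[decoration=Koch snowflake]
 \fill[gray!25] (0,0)--(-1.5,-2.598)--(1.5,-0.866)--cycle;
 \draw decorate{decorate{decorate{decorate{(-6,0)--(3,0)}}}};
 \draw (-6,0)--(-1.5,-2.598)--(3,0);
 \draw (-1.5,-2.598)--(0,0);
 \draw[very thick] (0,0)--(1.5,-0.866);
 \draw[dotted] (-6,0)--(3,0);
 \node[below] at (-1.5,-2.598) {$o$};
 \node[below right] at (1.5,-0.866) {$f(o)$};
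 \node[below left] at (-0.1,0) {$0$};
 \node[right] at (3,0) {$\frac13$};
 \node[left] at (-6,0) {$-\frac23$};
 \node at (0,-1.1) {$P$};
 \node at (1.5,-0.33) {$f(S)$};
 \node at (2.4,0.8) {$A$};
\end{tikzpicture}
\caption{The region $S$, and the cut that divides $W$ into $f(S)$ and $P$. The $y$-axis points downwards.}
\label{fig:cut}
\end{figure}

\begin{lemma}\label{lem:scaling}
We have $d=\dist(\cdot,A)$ on $W$, and
\begin{equation}\label{eq:scaling}
 V(\e)=\tfrac49V(3\e)+12\,|P_\e|\qquad\text{for all }\e>0.
\end{equation}
\end{lemma}

\begin{proof}
Let $z$ be interior to one of the twelve sectors. A point of $\partial\Omega$ nearest to $z$ lies in the same sector. Otherwise an axis of symmetry would strictly separate it from $z$, and its mirror image would be nearer. By continuity, $d=\dist(\cdot,A)$ on $W$, and likewise $d=\dist(\cdot,K)$ on $S$. Since $f(S)\subset W$, it follows that $d(f(z))=d(z)/3$ for $z\in S$. Therefore
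\[
 \tfrac1{12}V(\e)=|W_\e|=\tfrac19|S_{3\e}|+|P_\e|=\tfrac1{27}V(3\e)+|P_\e|.\qedhere
\]
\end{proof}

\subsection{Identifying the remainder}
Let $C\subset A$ be the middle-third Cantor set of $[0,\frac13]$. Its \emph{gaps} are the components of $[0,\frac13]\setminus C$.

\begin{lemma}\label{lem:cantor}
Let $z=(t,y)$ with $y\ge0$, and let $r=\dist(z,C)$. Then $\dist(z,A)=r$, unless $t$ lies in a gap longer than $\sqrt3\,r$.
\end{lemma}

\begin{proof}
The curve $A$ lies in the half-strip $[0,\frac13]\times(-\infty,0]$. If $t$ is in no gap, the point of the half-strip nearest to $z$ belongs to $C$, and we are done.

Suppose that $t$ lies in a gap $J$ of length at most $\sqrt3\,r$. The open disc of radius $r$ about $z$ misses the ends of $J$. So its part in $y\le0$, if not empty, is a minor circular segment whose chord lies in $J$. A chord of length at most $\sqrt3\,r$ meets the circle at an angle of at most $\pi/3$. Hence the segment lies in the union of $J$ and the open equilateral triangle attached to $J$. This union is contained in $\Omega$, so the disc misses $A$.
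\end{proof}

The triangle $P$ is the part $t+\sqrt3\,y\le\frac13$ of the quadrant
\[
 Q:=\{(t,y): y\ge t/\sqrt3,\ y\ge-\sqrt3\,t\}.
\]
Let $C_\infty:=\bigcup_{k\ge0}3^kC$, and define
\[
 R(\e):=\bigl|\{z\in Q:\dist(z,C_\infty)<\e\}\bigr|.
\]
Both $Q$ and $C_\infty$ are invariant under $z\mapsto3z$, so
\begin{equation}\label{eq:homog}
 R(3\e)=9R(\e)\qquad\text{for all }\e>0.
\end{equation}

\begin{lemma}\label{lem:remainder}
If $0<\e\le\frac19$, then $|P_\e|=R(\e)$.
\end{lemma}

\begin{proof}
No gap is longer than its distance from $0$. So if $z=(t,y)\in Q$ and $t$ lies in a gap, the length of that gap is at most $t\le\sqrt3\,y\le\sqrt3\dist(z,C)$. By Lemmas~\ref{lem:scaling} and~\ref{lem:cantor}, $d=\dist(\cdot,C)$ on $P$.

A point $s\in C_\infty$ is at distance $s/2$ from $Q$. Thus the open $\e$-disc about $s$ meets $Q$ only if $s<\frac29$, which forces $s\in C\cap[0,\frac19]$. Such a disc does not cross the line $t+\sqrt3\,y=\frac13$, whose distance from $s$ is $(\frac13-s)/2\ge\frac19$. Hence the set measured by $R(\e)$ is $P_\e$.
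\end{proof}

By \eqref{eq:scaling}, \eqref{eq:homog} and Lemma~\ref{lem:remainder},
\[
 V(\e)+4R(\e)=\tfrac49\bigl(V(3\e)+4R(3\e)\bigr),\qquad 0<\e\le\tfrac19.
\]
Since $3^{D-2}=\frac49$, the functions
\begin{equation}\label{eq:G}
 G_1(\e):=\e^{D-2}\bigl(V(\e)+4R(\e)\bigr),\qquad
 G_2(\e):=-4\e^{-2}R(\e)
\end{equation}
extend from $(0,\frac13]$ to functions of multiplicative period $3$. This proves \eqref{eq:tube}.

\section{Computing the area over one period}\label{sec:period}

It is now enough to consider $\e$ in the interval $I:=[\frac1{9\sqrt3},\frac1{3\sqrt3}]$. For $0\le t\le\frac13$ put
\[
 \delta(t):=\dist(t,C),\qquad Y(t):=\sqrt{\e^2-\delta(t)^2},
\]
and note that $\delta(t)\le\frac1{18}\le\frac{\sqrt3}2\e$. Writing $a_+=\max(a,0)$, define the following functions of $\e\in I$:
\begin{equation}\label{eq:Bh}
 B:=\int_0^{1/3}(\e-Y)\,dt,\qquad
 h:=\frac1B\int_0^{1/3}\Bigl(\min\bigl(\e,\tfrac t{\sqrt3}\bigr)-Y\Bigr)_+dt.
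\end{equation}
Thus $B$ is the area of the part of the rectangle $[0,\frac13]\times[0,\e]$ that is not within $\e$ of $C$, and $h\in[0,1]$ is the fraction of that part lying in $y\le t/\sqrt3$. These are the error block and the function $h$ of \cite[\S3]{LP}. The rest of the rectangle, where $y\ge t/\sqrt3$, is a triangle of area $\frac{\sqrt3}2\e^2$. Hence
\begin{equation}\label{eq:q}
 q:=\int_0^{1/3}\bigl(Y-\tfrac t{\sqrt3}\bigr)_+dt=\tfrac{\sqrt3}2\e^2-(1-h)B.
\end{equation}

\begin{lemma}\label{lem:period}
For $\e\in I$,
\[
 R(\e)=\tfrac\pi{12}\e^2+q,\qquad
 \tfrac1{12}V(\e)=\tfrac{\sqrt3}{180}+\tfrac\pi{12}\e^2+\tfrac\e3-B-q.
\]
\end{lemma}

\begin{proof}
Let $U$ be the set of points with $y\ge0$ at distance less than $\e$ from $C$. It is a quarter disc in $t\le0$, and it is given by $y<Y(t)$ over $[0,\frac13]$. The set $C_\infty\setminus C$ is at distance $\frac13>\e$ from $Q$, so $R(\e)=|U\cap Q|$. The part of $U\cap Q$ in $t\le0$ is a wedge of angle $\pi/6$. The other part lies in $0\le t<\sqrt3\,\e\le\frac13$ and has area $q$. This gives the first formula.

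Up to a null set, $W$ consists of the triangle
\[
 T:=\{y\ge0,\ y\ge-\sqrt3\,t,\ t+\sqrt3\,y\le\tfrac13\}
\]
and of $4^{k-1}$ attached triangles of side $3^{-k-1}$ for each $k\ge1$. In an equilateral triangle of side at most $\frac19$, every point other than the centre is at distance less than $\frac1{9\sqrt3}$ from a vertex. So the attached triangles contribute their whole area, $\frac{\sqrt3}{180}$, to $|W_\e|$.

Every gap has length at most $\frac19\le\sqrt3\,\e$. Lemma~\ref{lem:cantor} therefore applies whenever $\dist(z,C)\ge\e$, and it gives $T_\e=U\cap T$. Since $\sqrt3\,\e\le\frac13$, the part of this set in $t\le0$ is the same wedge as before. The part in $t\ge0$ has area
\[
 \int_0^{1/3}\min\Bigl(Y,\frac{1/3-t}{\sqrt3}\Bigr)dt
 =\int_0^{1/3}Y\,dt-q=\frac\e3-B-q,
\]
because $Y(\frac13-t)=Y(t)$. Adding the three contributions gives the second formula.
\end{proof}

Write $\e=3^{-u-3/2}$ with $0\le u\le1$, so that $\e^D=4^{-u}/8$, and put $\beta:=B/\e^2$. Substituting Lemma~\ref{lem:period} and \eqref{eq:q} into \eqref{eq:G}, we obtain
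\begin{equation}\label{eq:explicit}
\begin{aligned}
 G_1&=4^{-u}\Bigl(\tfrac{9\sqrt3}{40}\,9^u+\tfrac{3\sqrt3}2\,3^u+\tfrac{\pi-3\sqrt3}6\Bigr)
      -4^{-u}\beta\,\bigl(h+\tfrac12\bigr),\\
 G_2&=-\bigl(\tfrac\pi3+2\sqrt3\bigr)-4\beta\,(h-1).
\end{aligned}
\end{equation}

\section{Computing the coefficients}\label{sec:fourier}

We expand \eqref{eq:explicit} in the functions $e^{2\pi inu}=(-1)^n\e^{-in\per}$. Since $\partial Y/\partial\e=\e/Y\le2$, both $B$ and $q$ are Lipschitz on the closed period $I$. By Lemma~\ref{lem:period}, $G_1$ and $G_2$ are therefore Lipschitz periodic functions of $u$. The Fourier series of such a function converges to it absolutely and uniformly: apply Bessel's inequality to the derivative, and then the Cauchy--Schwarz inequality.

For each $k\ge1$ there are $2^{k-1}$ gaps of length $3^{-k-1}$. So for $m\ge1$,
\[
 \int_0^{1/3}\delta^{2m}\,dt
 =\sum_{k\ge1}\frac{2^k}{2m+1}\Bigl(\frac{3^{-k-1}}2\Bigr)^{2m+1}
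 =\frac{3^{-2m-1}}{4^m(2m+1)(3^{2m+1}-2)}.
\]
The binomial series
\[
 1-\sqrt{1-v^2}=\sum_{m\ge1}\binom{2m}m\frac{v^{2m}}{4^m(2m-1)}
\]
converges uniformly for $v=\delta/\e\le\frac{\sqrt3}2$. Integrating it in $t$ and using $1/(3\e)=3^{u+1/2}$, we get, uniformly for $0\le u\le1$,
\begin{equation}\label{eq:beta}
 \beta=\sum_{m\ge1}\beta_m3^{(2m+1)u},\qquad
 \beta_m:=\frac{(2m)!\;3^{m+1/2}}{4^{2m}(m!)^2(4m^2-1)(3^{2m+1}-2)}.
\end{equation}

Apart from $h$, everything in \eqref{eq:explicit} is now a sum of exponentials in $u$, and
\begin{equation}\label{eq:exp}
 \int_0^13^{-su}e^{-2\pi inu}\,du=\frac1{\log3}\cdot\frac{1-3^{-s}}{s+in\per}
 \qquad(s\in\mathbb R\setminus\{0\}).
\end{equation}
Let $a_n,b_n,\sigma_n,\tau_n$ be the numbers displayed in \eqref{eq:coeffs} below. Taking $s=D-2m-1$ and $s=-2m-1$ in \eqref{eq:exp} shows that $-4^{-u}\beta$ and $-4\beta$ have Fourier coefficients $b_n/\log3$ and $\tau_n/\log3$. Taking also $s=D-2$, $D-1$ and $D$ shows that the terms of $G_1$ and $G_2$ that do not contain $h$ have coefficients $a_n/\log3$ and $\sigma_n/\log3$. The remaining terms are $(-4^{-u}\beta)h$ and $(-4\beta)h$. These are products of bounded functions, so by Parseval's identity their coefficients are the convolutions of those of the factors. This completes the proof of the next theorem, and with it that of Theorem~\ref{thm:preview}.

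\section{Main results}\label{sec:results}

\begin{theorem}\label{thm:main}
For every $\e\in(0,\frac13]$ we have $V(\e)=G_1(\e)\e^{2-D}+G_2(\e)\e^2$, where
\begin{align*}
 G_1(\e)&=\sum_{n\in\Z}\varphi_n\e^{-in\per},&
 \varphi_n&=\frac{(-1)^n}{\log3}\Bigl(a_n+\sum_{\alpha\in\Z}b_\alpha g_{n-\alpha}\Bigr),\\
 G_2(\e)&=\sum_{n\in\Z}\psi_n\e^{-in\per},&
 \psi_n&=\frac{(-1)^n}{\log3}\Bigl(\sigma_n+\sum_{\alpha\in\Z}\tau_\alpha g_{n-\alpha}\Bigr).
\end{align*}
Each of these four series converges absolutely. Here
\[
 g_\alpha=\int_0^1h(3^{-u-3/2})\,e^{-2\pi i\alpha u}\,du
\]
are the Fourier coefficients of the function $h$ in \eqref{eq:Bh}, and, with $\beta_m$ as in \eqref{eq:beta},
\begin{equation}\label{eq:coeffs}
\begin{aligned}
 a_n&=-\frac{3^{5/2}}{2^5(D-2+in\per)}+\frac{3^{3/2}}{2^3(D-1+in\per)}
      +\frac{\pi-3^{3/2}}{2^3(D+in\per)}+\frac{b_n}2,\\
 b_n&=\sum_{m\ge1}\frac{\beta_m\,(3^{2m+1}-4)}{4\,(D-2m-1+in\per)},\\
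 \sigma_n&=-\log3\,\Bigl(\frac\pi3+2\sqrt3\Bigr)\mathbf 1_{\{n=0\}}-\tau_n,\\
 \tau_n&=\sum_{m\ge1}\frac{4\beta_m\,(3^{2m+1}-1)}{-2m-1+in\per}.
\end{aligned}
\end{equation}
\end{theorem}

\begin{remark}[The restored factor]\label{rem:factor}
These are the coefficients of \cite[Thm.~5.1]{LP}, except that the series for $b_n$ and $\tau_n$ in the arXiv version lack the factor $3^{m+1/2}$ of $\beta_m$. The factor is present in the penultimate line of the computation of $B$ in \cite[\S3.1]{LP} and is lost in the last line.

No other choice of $h$ can make up for it. Indeed, \eqref{eq:tube} at $\e$ and at $\e/3$ determines $G_1(\e)$ and $G_2(\e)$. In \eqref{eq:explicit}, the function $h$ cancels from $4^uG_1-\frac14G_2$, leaving $-\frac32\beta$ and elementary terms. So $V$ determines $\beta$, and then $h$. The printed coefficients correspond to a strictly smaller $\beta$.
\end{remark}

\begin{remark}[The range]\label{rem:range}
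No range of $\e$ is stated in \cite[Thm.~5.1]{LP}. The formula fails for every $\e>\frac13$. To see this, put $E:=V-G_1\e^{2-D}-G_2\e^2$. By \eqref{eq:scaling} and \eqref{eq:homog},
\[
 \tfrac49E(3\e)=E(\e)+12\bigl(R(\e)-|P_\e|\bigr).
\]
For $\e>\frac19$, the open $\e$-disc about $\frac19\in C$ contains the vertex $f(o)$ of $P$. It therefore covers a part of $Q\setminus P$ of positive area, and $R(\e)>|P_\e|$. Since $E=0$ on $(0,\frac13]$, induction over the periods gives $E>0$ on $(\frac13,\infty)$.
\end{remark}

\begin{remark}[Poles]
By absolute convergence, for $\operatorname{Re}s>D$,
\[
 \int_0^{1/3}\e^{s-3}V(\e)\,d\e
 =3^{-s}\sum_{n\in\Z}\Bigl(\frac{4\varphi_n}{s-D-in\per}+\frac{\psi_n}{s-in\per}\Bigr).
\]
The left side is the relative tube zeta function of \cite{LRZ}, and the right side is meromorphic in $\mathbb C$. Its poles are exactly the possible complex dimensions whose coefficients in \eqref{eq:series} do not vanish.
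\end{remark}

\section{The Cantor term $q(\e)$}\label{sec:q}

We end by locating a singularity of $q$, which both periodic functions inherit. Freiberg and Lippold \cite{FL} use a lack of smoothness in the same way to rule out Minkowski measurability for other planar fractals.

\begin{proposition}
Infinitely many of the $\varphi_n$ and infinitely many of the $\psi_n$ are nonzero. In particular, $\partial\Omega$ is not Minkowski measurable from the inside.
\end{proposition}

\begin{proof}
Recall that $q(\e)$ is the area covered in $Q\cap\{t\ge0\}$ by the $\e$-discs centred on $C$. Let $q^*(\e)$ be the area covered there by the discs centred on $C\cap[0,\frac19]$. Then $q^*$ is real analytic near $\e=\frac19$. Indeed, over $[0,\frac19]$ we have $\delta\le\frac1{54}$ and $Y>t/\sqrt3$, so this part contributes the analytic function $\int_0^{1/9}(Y-t/\sqrt3)\,dt$. The part in $t\ge\frac19$ is bounded by one circular arc and by two fixed lines that the arc meets transversally.

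The proof of Lemma~\ref{lem:remainder} shows that $q=q^*$ for $\e\le\frac19$. For $\e$ slightly larger than $\frac19$, the disc about $\frac29$ cuts from the line $y=t/\sqrt3$ a chord with midpoint $f(o)$. One end of this chord has $t>\frac16$, so it is farther than $\e$ from $[0,\frac19]$. Near that end the disc covers new area, and $q>q^*$. Hence $q$ is not analytic at $\frac19$.

The function $B$ is analytic in the interior of $I$. By Lemma~\ref{lem:period}, $R$ and $V+4R$ differ from $q$ and $-8q$, respectively, by analytic functions. So neither $G_1$ nor $G_2$ is analytic at $\frac19$, and neither is a trigonometric polynomial in $u$. In particular $G_1$ is not constant, so $\e^{D-2}V(\e)=G_1(\e)+O(\e^D)$ has no limit as $\e\to0^+$.
\end{proof}

\end{document}
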